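\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Ssc}{\mathcal{S}_{sc}}
\newcommand{\Srec}{\mathcal{S}_{rec}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf Entanglement at a Single Scale and the\\[2mm] Classification of Renormalization Monotones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The entanglement of scaling is the relative entropy, in a ball, between the vacuum of a quantum field theory and that of its ultraviolet fixed point. It is known to be convex in the area. We prove the converse in every dimension $d\geq 3$. Up to normalization, every non-negative convex function that vanishes at zero area is a limit of the entanglement of scaling of unitary, local, Lorentz-invariant flows, and strictly convex data at finitely many radii are attained exactly. The flows run along the moduli spaces of finite orbifolds of free scalars, and no cutoff is used. As a consequence, no linear differential inequality of order higher than two holds for all flows, and the entanglements of scaling and of recovery generate all monotones that are linear in the ball entropy and local in scale. In even $d\geq4$, no continuous extensive functional of the ball entropy gives a nontrivial monotonic $a$-function. The simplest of our flows is a counterexample to the five-dimensional $F$-conjecture for moduli space flows.
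\end{abstract}

\section{Introduction}

Entropy inequalities restrict how a quantum field theory (QFT) can change with scale. The irreversibility of the renormalization group (RG) in two and four dimensions \cite{Zam,KS} can be derived from strong subadditivity (SSA), and so can the $F$-theorem in three dimensions \cite{CH,CTT}. Analogous theorems have been conjectured in all dimensions \cite{Cardy,MS,KPS}, and one would like to know how much more the entropy of a ball can tell us.

Lashkari \cite{Lashkari} proposed two monotones that make sense in any spacetime dimension $d$. The \emph{entanglement of scaling} $\Ssc(R)$ is the relative entropy between the vacuum in a ball of radius $R$ and the vacuum in a vanishingly small ball, dilated to the same size; see also \cite{CTTrel}. The \emph{entanglement of recovery} is\footnote{The signs printed in \cite{Lashkari} differ. We fix them so that the derivative of $\Srec$ is the combination (\ref{ctt}) controlled by SSA.}
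\begin{equation}
\Srec=\big(R\p_R-(d-2)\big)\Ssc .
\end{equation}
Both increase with $R$. For $\Srec$ this is the inequality of Casini, Test\'e and Torroba \cite{CTT}, written for relative entropy on the null cone in \cite{CST}:
\begin{equation}\label{ctt}
R\,\Ssc''(R)-(d-3)\,\Ssc'(R)\geq 0 .
\end{equation}
We set $a=R^{d-2}$ and call $\Ssc$, regarded as a function of $a$, the \emph{profile} of the flow. Then (\ref{ctt}) says that a finite profile lies in the cone
\begin{equation}
\cK=\{f:[0,\infty)\to[0,\infty)\ \text{convex},\ f(0)=0\}.
\end{equation}

This is still the strongest general constraint known. Its derivation has been made rigorous in $d=2$ \cite{KF}, and rigorous under additional hypotheses in $d\geq3$ \cite{Rashkov}. Inequalities with more derivatives were suggested in \cite{CST} as a route to $d=5,6$. Holographic flows do obey further constraints \cite{DGT,BF}, but these have not produced a new universal monotone. The renormalized entropy of \cite{LM} is not monotonic in some four-dimensional holographic flows, which rules out one candidate. The five-dimensional $F$-conjecture has passed many tests, including tests on Higgs branch flows \cite{FU}.

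In this paper we show, for every $d\geq3$, that actual field theories fill the cone $\cK$. The results are as follows.
\begin{enumerate}
\item Normalized profiles are dense in $\cK$, and large multiples of strictly convex data at finitely many radii are attained exactly (Theorem 1). Hence convexity implies every continuous homogeneous inequality obeyed by all profiles, whatever method is used to derive it.
\item The only monotones that are linear in $\Ssc$ and local in scale are $\alpha\Ssc+\beta\Srec$ with $\alpha,\beta\geq0$. Every linear monotone that samples a bounded range of scales and ignores the area term is an average of $\Srec$ (Theorem 2).
\item In even $d\geq4$, no continuous extensive functional of the profile, linear or not, gives a nontrivial monotonic $a$-function (Theorem 3).
\item In $d=5$ there are flows with $F_{UV}-F_{IR}=-\log k$ for every integer $k\geq2$, contrary to the conjectured sign.
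\end{enumerate}

By a flow we mean a Poincar\'e-invariant vacuum of a unitary local QFT with a conformal short-distance limit. As in \cite{KS,FU}, the scale may be set by a relevant coupling or by an expectation value. All our examples are of the second kind. Our proofs do not rely on the general validity of (\ref{ctt}). We begin with the information-theoretic tools.

\subsection{Relative entropy and asymmetry}

We use Araki's relative entropy $S(\rho\|\sigma)$ of normal states on a von Neumann algebra. The following facts can be found in chapter 5 of \cite{OP}. Relative entropy is non-negative, jointly convex, lower semicontinuous, additive on product states, and monotonic under channels. Also,
\begin{equation}\label{dom}
\sigma\geq p\,\sigma'\quad\Longrightarrow\quad S(\rho\|\sigma)\leq S(\rho\|\sigma')-\log p .
\end{equation}
For a finite mixture $\bar\rho=\sum_ip_i\rho_i$, Donald's identity reads
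\begin{equation}\label{donald}
S(\bar\rho\|\sigma)=\sum_ip_i\,S(\rho_i\|\sigma)-\sum_ip_i\,S(\rho_i\|\bar\rho).
\end{equation}
If $E$ is a faithful normal conditional expectation onto a subalgebra $\cA$, and $\sigma=\sigma\circ E$ is faithful, then
\begin{equation}\label{chain}
S(\rho\|\sigma)=S(\rho|_{\cA}\|\sigma|_{\cA})+S(\rho\|\rho\circ E).
\end{equation}

When $E$ is the average over a symmetry group $G$, the last term measures the asymmetry of $\rho$. Casini, Huerta, Mag\'an and Pontello \cite{CHMP} introduced it as an order parameter for symmetry breaking in QFT, and found that it grows to $\log|G|$ when a finite group is completely broken. Its role as an RG monotone is discussed in \cite{BGV}. Their setting is our starting point.

\subsection{Relative entropy and tests}

A test is an operator $0\leq T\leq1$. If $\rho(T)=1-\ep$ and $\sigma(T)\leq q$, monotonicity under the measurement $\{T,1-T\}$ gives
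\begin{equation}\label{test}
S(\rho\|\sigma)\geq(1-\ep)\log(1/q)-h(\ep),
\end{equation}
where $h\leq\log2$ is the binary entropy.

Good tests are supplied by the quantum Chernoff bound \cite{Aud}, proved for general von Neumann algebras by Ogata \cite{Ogata}. For normal positive functionals $\rho,\sigma$, not necessarily normalized, and $0\leq s\leq1$,
\begin{equation}\label{chernoff}
\min_T\,[\rho(1-T)+\sigma(T)]\leq Q_s(\rho,\sigma)\equiv\|\Delta_{\sigma,\rho}^{s/2}\,\xi_\rho\|^2 .
\end{equation}
Here $\xi_\rho$ is the vector representing $\rho$ and $\Delta_{\sigma,\rho}$ is the relative modular operator. For density matrices $Q_s=\mathrm{tr}\,\sigma^s\rho^{1-s}$. In general $Q_s$ is multiplicative on tensor products, and $Q_s(\rho,N\sigma)=N^sQ_s(\rho,\sigma)$.

\section{Entanglement of Scaling on a Moduli Space}

Let $\cM_R$ be the von Neumann algebra of a free massless real scalar in the causal diamond of a ball of radius $R$, in $d\geq3$. For $N$ scalars the algebra is $\cM_R^{\otimes N}$. The shift $\phi\to\phi+v$, with $v\in\mathbb{R}^N$, turns the conformal vacuum $\omega_0$ into a clustering, Poincar\'e-invariant ground state $\omega_v$. Inside any ball, $\omega_v$ is a coherent state.

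Longo and Morsella \cite{LoMo} proved that a coherent state with classical wave $\Phi$ has relative entropy
\begin{equation}
\pi\int_{r<R}\frac{R^2-r^2}{2R}\big(\dot\Phi^2+|\nabla\Phi|^2\big)+\frac{\pi(d-2)}{2R}\int_{r<R}\Phi^2
\end{equation}
with respect to $\omega_0$ on $\cM_R$. Take $\Phi$ constant in the diamond. Since shifts are automorphisms of the local algebra, we get
\begin{equation}\label{coh}
S(\omega_v\|\omega_w)=\kappa\,|v-w|^2R^{d-2},\qquad \kappa=\tfrac{\pi}{2}(d-2)\,\mathrm{vol}(B^{d-1}).
\end{equation}
Only $0<\kappa<\infty$ will matter. This profile is linear in the area and saturates (\ref{ctt}).

Now choose a finite group $G\subset O(N)$ and keep only the invariant observables,
\begin{equation}
\cA_R=\big(\cM_R^{\otimes N}\big)^G .
\end{equation}
These are the local observables of the theory with $G$ gauged. It is a unitary local conformal field theory (CFT) with the same stress tensor. Take $v\neq0$ with trivial stabilizer in $G$. We call the state $\omega_v$ on these algebras an \emph{orbifold flow}. Its endpoints are as follows.

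\begin{enumerate}
\item Dilating a ball of radius $r$ to radius $R$ replaces $\omega_v$ by $\omega_{\lambda v}$, with $\lambda=(r/R)^{(d-2)/2}$. As $r\to0$ this converges in norm on $\cA_R$ to $\omega_0$. The ultraviolet (UV) fixed point is the orbifold CFT.
\item Write $\phi=v+\varphi$. Take a polynomial that equals $\varphi_i$ up to quadratic terms at $v$, and that vanishes together with its gradient at the other points of the orbit $Gv$. Summing it over $G$ gives an invariant Wick polynomial of the form $\varphi_i+O(\varphi^2)$. The higher terms have higher dimension and drop out of long-distance correlators. The infrared (IR) fixed point is therefore the theory of $N$ ungauged free scalars, with $G$ completely Higgsed.
\end{enumerate}

The definition of \cite{Lashkari} becomes
\begin{equation}\label{def}
\Ssc=\lim_{\lambda\to0}S\big(\omega_v|_{\cA_R}\|\omega_{\lambda v}|_{\cA_R}\big).
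\end{equation}
Both states live on the same algebra, so neither a regulator nor a choice of Cauchy surface enters. We show in appendix \ref{AppA} that the limit equals the value at $\lambda=0$. Applying (\ref{chain}) to the group average then gives
\begin{equation}\label{main}
\Ssc=x-\chi(x),\qquad x=\kappa|v|^2a,\qquad \chi=S(\omega_v\|\bar\omega_v),
\end{equation}
where $\bar\omega_v=|G|^{-1}\sum_g\omega_{gv}$ and $\chi$ is computed on $\cM_R^{\otimes N}$. By dilatation covariance, $\chi$ depends on $R$ and $|v|$ only through $x$. The same appendix proves that $\chi$ is concave and non-decreasing, and that
\begin{equation}\label{props}
0\leq\chi(x)\leq\min(x,\log|G|),\qquad \chi(x)=\log|G|-O(e^{-cx})\quad(x\to\infty)
\end{equation}
for some $c>0$. In particular, the profile of an orbifold flow lies in $\cK$.

The entanglement of recovery is $\Srec=(d-2)(\chi-x\chi')$, where we may take the right derivative. Concavity gives $0\leq x\chi'(x)\leq2[\chi(x)-\chi(x/2)]$, which tends to zero at both ends. Hence $\Srec$ is finite and increases from $0$ to $(d-2)\log|G|$ in every dimension.

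Orbifold flows are closed under two operations. Rescaling $v$ rescales the argument of the profile. The tensor product of two flows is the orbifold flow with group $G_1\times G_2$ and vector $(v_1,v_2)$, and its profile is the sum of the two profiles.

\section{Entanglement at a Single Scale}

Convex functions are built from the kinks $(a/b-1)_+$, where $y_+=\max(y,0)$. For a kink, the entanglement at a scale $\p_R\Srec$ is a delta function. We first construct flows that approach this behavior and then superpose them.

\head{Ex. 1: The cyclic orbifold.}
Let $G=\mathbb{Z}_N$ permute $N$ scalars cyclically, and give an expectation value to the first scalar only. Write $\chi_N$ for the asymmetry and $L=\log N$. We claim that there are numbers $\delta_N\to0$ such that
\begin{equation}\label{threshold}
(1-\delta_N)\min(x,L)\leq\chi_N(x)\leq\min(x,L)\qquad\text{for all }x\geq0 .
\end{equation}

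The reason is that $\chi_N$ is the information a ball holds about which of the $N$ fields was shifted. This is a pulse-position code, and it becomes decodable abruptly when $x$ reaches $\log N$. The mechanism is familiar in information theory. States of the form $\bar\omega_v$ appear in the convex split lemma \cite{ADJ} and in position-based decoding \cite{AJW}, and our first two steps are the usual derivation of the direct part of Stein's lemma from (\ref{chernoff}).

The upper bound is in (\ref{props}). For the lower bound, fix $R$. Let $\sigma$ be the conformal vacuum of one scalar on $\cM_R$, and let $\rho_x$ be the positively shifted vacuum with $S(\rho_x\|\sigma)=x$. Fix $\eta>0$.

\begin{enumerate}
\item Let $\mu$ be the spectral measure of $-\log\Delta_{\sigma,\rho_1}$ in the vector $\xi_{\rho_1}$. It is a probability measure with mean $1$, and $Q_s\equiv Q_s(\rho_1,\sigma)=\int e^{-sk}d\mu(k)$, with $Q_1\leq1$. As $s$ decreases from $1$ to $0$, the function $(1-e^{-sk})/s$ increases from the integrable function $1-e^{-k}$ to $k$. By monotone convergence, $(1-Q_s)/s\to1$. We can therefore fix $s\in(0,1)$, independent of $N$, with
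\begin{equation}
Q_s\leq e^{-s/(1+\eta)} .
\end{equation}

\item Put $m=\lceil(1+2\eta)L\rceil$ and apply (\ref{chernoff}) to $\rho_1^{\otimes m}$ and $N\sigma^{\otimes m}$. There is a test $T'$ with
\begin{equation}
\rho_1^{\otimes m}(1-T')+N\sigma^{\otimes m}(T')\leq N^sQ_s^m\leq N^{-s\eta/(1+\eta)}\equiv\ep_N ,
\end{equation}
and $\ep_N\to0$.

\item An $O(m)$ rotation of the fields is an automorphism of $\cM_R^{\otimes m}$ that preserves $\sigma^{\otimes m}$. Choose it to send $\rho_1^{\otimes m}$ to $\rho_m\otimes\sigma^{\otimes(m-1)}$. Rotate $T'$ accordingly and take its vacuum expectation value in the last $m-1$ factors. The result is a test $T\in\cM_R$ with
\begin{equation}
\rho_m(T)\geq1-\ep_N,\qquad \sigma(T)\leq\ep_N/N .
\end{equation}

\item Return to the $N$ scalars at $x=m$, and apply $T$ to the first one. Only one of the $N$ terms of $\bar\omega_v$ has this field shifted, so $\bar\omega_v(T)\leq2/N$. By (\ref{test}),
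\begin{equation}\label{atm}
\chi_N(m)\geq(1-\ep_N)(L-\log2)-\log2 .
\end{equation}

\item Since $\chi_N$ is concave and non-decreasing, with $\chi_N(0)=0$, for all $x$ we have
\begin{equation}
\chi_N(x)\geq\frac{\chi_N(m)}{m}\min(x,m)\geq\frac{\chi_N(m)}{m}\min(x,L).
\end{equation}
By (\ref{atm}), $\liminf_N\chi_N(m)/m\geq1/(1+2\eta)$. As $\eta$ was arbitrary, (\ref{threshold}) follows.
\end{enumerate}

Given $b>0$, choose $\kappa|v|^2=L/b$. Equations (\ref{main}) and (\ref{threshold}) give
\begin{equation}\label{kink}
0\leq\frac{\Ssc(a)}{\log N}-\Big(\frac ab-1\Big)_+\leq\delta_N\qquad\text{for all }a\geq0 .
\end{equation}
The normalized profile converges to a kink, uniformly on the whole half-line.

\head{Ex. 2: Products of cyclic orbifolds.}
Taking products with different values of $b$ yields our main result.

\head{Theorem 1.} {\it Let $d\geq3$.
\begin{enumerate}
\item[(a)] For every $f\in\cK$, $a_*>0$ and $\ep>0$, there is an orbifold flow and a number $\Lambda>0$ such that $|\Ssc(a)/\Lambda-f(a)|\leq\ep$ for $0\leq a\leq a_*$.
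\item[(b)] Let $0=a_0<a_1<\dots<a_k$, and let $y_0=0,y_1,\dots,y_k$ be such that the slopes $(y_i-y_{i-1})/(a_i-a_{i-1})$ are positive and strictly increasing. For every sufficiently large real $\Lambda$ there is an orbifold flow with $\Ssc(a_i)=\Lambda y_i$ for all $i$.
\end{enumerate}}

\head{Proof.} (a) Functions in $\cK$ are continuous. The piecewise linear interpolant of $f$ on a fine grid in $[0,a_*]$ is $\sum_jc_j(a-b_j)_+$, with $c_j,b_j\geq0$. After a small change of these parameters, we obtain a function
\begin{equation}
g(a)=\frac1q\sum_jn_j\Big(\frac a{b_j}-1\Big)_+
\end{equation}
within $\ep/2$ of $f$ on $[0,a_*]$, where $b_j>0$ and $n_j,q$ are positive integers. Take the product over $j$ of $n_j$ copies of Ex.~1 with $b=b_j$, and set $\Lambda=q\log N$. By (\ref{kink}), $|\Ssc/\Lambda-g|\leq\delta_N\sum_jn_j/q$. This is below $\ep/2$ for large $N$.

(b) Represent a profile by its vector of values at $a_1,\dots,a_k$. The vectors of the $k$ functions $(a-a_{j-1})_+$ form a triangular basis of $\mathbb{R}^k$. The coordinates of $y$ in this basis are the first slope and the successive increments of slope, which are positive. Both properties survive a small change of the basis vectors. By (a), there are therefore orbifold flows with profiles $f_1,\dots,f_k$ whose vectors are the columns of an invertible matrix $U$, with all entries of $U^{-1}y$ positive.

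For $t\in[0,\infty)^k$, take $\lfloor t_j\rfloor$ copies of the $j$th flow. If the fractional part $\{t_j\}$ is non-zero, add one more copy with $|v|^2$ multiplied by $\{t_j\}$. The product of all these flows has the vector $Ut+e(t)$, where
\begin{equation}
e_i(t)=\sum_j\Big[f_j\big(\{t_j\}a_i\big)-\{t_j\}f_j(a_i)\Big].
\end{equation}
Each bracket vanishes as $\{t_j\}$ tends to $0$ or $1$. So $e$ extends to a continuous periodic function on $\mathbb{R}^k$, and $|U^{-1}e|\leq C$ for some constant $C$. The map $t\mapsto U^{-1}(\Lambda y-e(t))$ sends the closed ball of radius $C$ about $\Lambda U^{-1}y$ into itself, and by Brouwer's theorem it has a fixed point there. For large $\Lambda$ this ball lies in the positive orthant. The fixed point then describes a flow, and $Ut+e(t)=\Lambda y$. \hfill$\square$

\medskip
Thus the closure of the set of normalized orbifold profiles, under uniform convergence on bounded intervals, is exactly $\cK$. By (\ref{ctt}), including all other flows with finite profile does not enlarge it. If $\Psi$ is continuous and positively homogeneous, and $\Psi[\Ssc]\geq0$ for all flows, then $\Psi\geq0$ on all of $\cK$. Such an inequality is a consequence of convexity.

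\section{Renormalization monotones}

Following \cite{CHMY}, Lashkari asked for a quantity that is (1) finite, dimensionless and independent of the regulator, (2) monotonic, and (3) determined in the IR by the two fixed points alone. Whether $\Ssc$ and $\Srec$ meet the third condition in general dimension was left open. The expansion from which such a quantity must be extracted at large $R$ is \cite{CHM,CST}
\begin{equation}\label{IR}
\Ssc=\mu_{d-2}R^{d-2}+\mu_{d-4}R^{d-4}+\dots+
\begin{cases}
(-1)^{\frac{d-2}2}\,4(A_{UV}-A_{IR})\log R& d\text{ even},\\
(-1)^{\frac{d-1}2}(F_{UV}-F_{IR})& d\text{ odd}.
\end{cases}
\end{equation}
The $\mu$'s depend on the flow, $A$ is the Euler anomaly, and $F=(-1)^{(d-1)/2}\log|Z_{S^d}|$.

We can now list all linear candidates. Put $\tau=\log a$, so that $\Srec=(d-2)(\p_\tau-1)\Ssc$. A linear expression that contains no scale of its own and samples a bounded range of $\tau$ is a convolution
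\begin{equation}
M=u*\Ssc ,
\end{equation}
with $u$ a real distribution of compact support in $\tau$. This includes polynomials in $R\p_R$, finite differences and smeared versions of both. We call $M$ a \emph{linear monotone} if $\p_\tau M\geq0$, as a distribution, for every orbifold flow. Any expression of this form that increases along all flows is one.

\head{Theorem 2.} {\it Let $d\geq3$ and let $M$ be a linear monotone.
\begin{enumerate}
\item[(a)] If $M$ is a polynomial in $R\p_R$ acting on $\Ssc$, then $M=\alpha\Ssc+\beta\Srec$ with $\alpha,\beta\geq0$.
\item[(b)] If $u$ annihilates $R^{d-2}$, then $M=\nu*\Srec/(d-2)$ for a positive measure $\nu$ of compact support.
\item[(c)] If $u$ annihilates both $R^{d-2}$ and $R^{d-4}$, then $u=0$.
\end{enumerate}
Conversely, the expressions in (a) and (b) are non-decreasing for every profile in $\cK$.}

\head{Proof.} The kink $K(\tau)=(e^\tau-1)_+$ satisfies $(\p_\tau-1)K=\theta$, the step function, and hence $\p_\tau(\p_\tau-1)K=\delta$. Positivity of a distribution is preserved in the limit (\ref{kink}). Therefore
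\begin{equation}
\nu\equiv\p_\tau(u*K)
\end{equation}
is a positive distribution, that is, a positive measure. It satisfies $(\p_\tau-1)\nu=u$.

(a) Write $M=[\alpha+(\p_\tau-1)P(\p_\tau)]\Ssc$ with $P$ a polynomial. Then $\nu=\alpha e^\tau\theta+P(\p_\tau)\delta$. This is a positive measure only if $\alpha\geq0$ and $P$ is a non-negative constant.

(b) For large negative $\tau$, $u*K$ vanishes. For large positive $\tau$ it equals $u*(e^\tau-1)$, which is constant because $u*e^\tau=0$. So $\nu$ has compact support, and $M=\nu*(\p_\tau-1)\Ssc$.

(c) Write $R^{d-4}=e^{\gamma\tau}$ with $\gamma=(d-4)/(d-2)<1$. By (b), $0=u*e^{\gamma\tau}=(\gamma-1)\,\nu*e^{\gamma\tau}$. Since $\nu$ is positive, it vanishes.

For the converse, any $f\in\cK$ is non-decreasing, and $\p_\tau(\p_\tau-1)f=a^2\p_a^2f\geq0$. \hfill$\square$

\medskip
Part (a) turns the monotonicity statement of \cite{Lashkari} into a uniqueness statement. Part (c) settles the third condition for linear monotones. In $d=3$ the term $R^{d-4}$ decays, and $\Srec$ tends to $F_{UV}-F_{IR}$. In $d\geq4$ both leading powers in (\ref{IR}) have to be removed to isolate the universal term, and no non-zero linear monotone does so. In particular, the renormalized entropy of \cite{LM} fails to be monotonic in every $d\geq4$.

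The same limit excludes linear higher-derivative inequalities of the kind suggested in \cite{CST}. Suppose $\sum_{j\leq n}c_j(a)\p_a^j\Ssc\geq0$ for all flows, with smooth coefficients and $n\geq3$. By (\ref{kink}) the inequality holds for $(a-b)_+$. The most singular term is then $c_n(b)\delta^{(n-2)}(a-b)$, which cannot occur in a measure. Hence $c_n(b)=0$ for every $b>0$.

In even dimensions, nonlinear expressions do not help either.

\head{Theorem 3.} {\it Let $d\geq4$ be even. Let $\Psi$ be a functional on $\cK$ that is continuous under uniform convergence on bounded intervals, and extensive: $\Psi[\Lambda f]=\Lambda\Psi[f]$ for $\Lambda>0$. Suppose that $M(a)=\Psi[\Ssc(a\,\cdot)]$ runs monotonically from $0$ to $A_{UV}-A_{IR}$ along every orbifold flow. Then $\Psi=0$.}

\head{Proof.} Both endpoints of an orbifold flow have the stress tensor correlators of $N$ free scalars, so $A_{UV}=A_{IR}$. This agrees with the absence of a logarithm in (\ref{props}). Monotonicity then forces $M=0$. Thus $\Psi$ vanishes on all multiples of orbifold profiles, and these are dense in $\cK$ by Theorem 1. \hfill$\square$

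\medskip
The theorem does not conflict with the four-dimensional $a$-theorem, which compares endpoints. It also says nothing about interpolating functions built from other observables.

\section{Five and six dimensions}

For $d\geq5$, the cone $\cK$ contains functions of the form (\ref{IR}) with any value of the universal term. Take $f=a-a^\gamma+c\,\ell(a)$, where $\gamma=(d-4)/(d-2)\in(0,1)$, $c$ is any real number, and $\ell=1$ for odd $d$ or $\ell=\log a$ for even $d$. Beyond some $a_0$, the quantities $f$, $f''$ and $af'-f$ are all positive. Continuing $f$ below $a_0$ by the positive part of its tangent line gives an element of $\cK$. By Theorem 1, no collection of continuous homogeneous inequalities valid for all profiles can imply a sign for the universal term. In $d=5$ and $d=6$ we can also exhibit single flows in which the entropy has the unexpected sign.

\head{Ex. 3: A flow that increases $F$.}
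For any orbifold flow, (\ref{main}) and (\ref{props}) give
\begin{equation}
\Ssc=\kappa|v|^2R^{d-2}-\log|G|+O(e^{-cx}).
\end{equation}
Comparing with (\ref{IR}) in odd $d$, we find
\begin{equation}\label{DF}
F_{UV}-F_{IR}=(-1)^{\frac{d+1}2}\log|G| .
\end{equation}

The sphere partition function gives an independent derivation. Gauging a finite group sums over flat bundles, each weighted by the inverse order of its automorphism group \cite{DW}. On $S^d$ only the trivial bundle exists, so $Z_{UV}=Z_s^N/|G|$, where $Z_s$ is the partition function of a conformal scalar. In the IR, $Z_{IR}=Z_s^N$. In odd dimensions local counterterms do not change the finite part of $\log|Z|$, and (\ref{DF}) follows again.\footnote{If $F$ is defined by the mutual information regulator of \cite{CHMY}, the orbifold shift is $\frac12\log|G|$ \cite{CHMP,Rashkov}, with the same sign.}

In $d=3$, (\ref{DF}) is positive, as the $F$-theorem requires. In $d=5$ it is negative. One free scalar with $\phi\to-\phi$ gauged, in a vacuum with $\langle\phi^2\rangle>0$, has
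\begin{equation}
F_{IR}=F_{UV}+\log2 .
\end{equation}
Two scalars with the rotation group $\mathbb{Z}_k$ gauged give an increase of $\log k$. Reversing the sign of $F$ is no remedy, since a mass term takes the free scalar from $F>0$ to $F=0$ \cite{KPS}.

The $F$-conjecture is therefore false in $d=5$, and in every $d=9,13,\dots$, if it is meant to cover moduli space flows of all unitary CFTs. The shift by $\log|G|$ under gauging is standard, but we are not aware of this consequence having been drawn. Its origin is that convexity fixes the sign of the constant next to a pure area term in the same way in all dimensions, whereas the conjectured sign alternates.

\head{Ex. 4: A logarithm of the opposite sign.}
Take two scalars and keep the observables invariant under $G=SO(2)$. This is again a unitary local conformal theory with a stress tensor. Equation (\ref{chain}) still gives $S(\omega_v|_{\cA_R}\|\omega_0|_{\cA_R})=x-\chi(x)$, and we take this as the profile. Now
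\begin{equation}\label{logchi}
\chi(x)=\tfrac12\log x+O(1).
\end{equation}
This is the Goldstone logarithm of \cite{MG,CHMP}, which we prove for the present model in appendix \ref{AppB}. In $d=6$ it gives
\begin{equation}
\Ssc=\kappa|v|^2R^4-2\log R+O(1).
\end{equation}
An entropic $a$-theorem would require a non-negative coefficient of $\log R$. Unitarity, locality and Lorentz invariance alone therefore cannot fix that sign. This is not a counterexample to the conjecture for the trace anomaly. The anomaly is the same at both ends of this flow, and for the singlet sector of a continuous group the logarithm is not given by the anomaly as in (\ref{IR}).

\section{Conclusions}

We determined the closed cone generated by the entanglement of scaling of relativistic flows in $d\geq3$. It consists of all non-negative convex functions of the area that vanish at the origin. Cyclic orbifolds place their entanglement at a single scale, and their products distribute it over scales in any prescribed way. The two measures of \cite{Lashkari} thus generate all local linear monotones of the ball entropy, and no such monotone isolates the universal term above three dimensions.

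The classification has definite limits. It allows large normalizations, so it does not exclude inhomogeneous bounds that matter when the entropy is of order one. It does not cover $d=2$ or regions other than balls. It also leaves room for stronger inequalities in smaller classes of flows, such as holographic flows \cite{DGT} or flows driven only by relevant couplings. The five-dimensional $F$-conjecture for such classes remains open, as does the six-dimensional conjecture for the anomaly.

A proof of a restricted $F$-theorem in five dimensions must use a hypothesis that our examples violate. A natural one is the absence of superselection sectors in the UV. It would have to be combined with clustering, because by (\ref{chain}) every orbifold profile is also the profile of the mixed ground state $\bar\omega_v$ of the ordinary free theory.

\appendix

\section{The orbifold profiles are convex}\label{AppA}

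We fix $R$ and the direction of $v$, and vary $x$ by changing $|v|$. Unless a restriction is shown, entropies are computed on the full algebra $\cM_R^{\otimes N}$. Define $\zeta(x)=S(\omega_v|_{\cA_R}\|\omega_0|_{\cA_R})$. Applying (\ref{chain}) to $\omega_v$ and to $\bar\omega_v$, and using (\ref{coh}), we get
\begin{equation}\label{zeta}
\zeta(x)=x-\chi(x)=S(\bar\omega_v\|\omega_0).
\end{equation}
Positivity gives $0\leq\chi\leq x$. Since $\bar\omega_v\geq\omega_v/|G|$, (\ref{dom}) gives $\chi\leq\log|G|$.

\head{The scaling limit.}
By lower semicontinuity, the lower limit in (\ref{def}) is at least $\zeta(x)$. For the upper limit, note that $\omega_v$ and $\bar\omega_v$ agree on $\cA_R$, and that $S(\omega_{gv}\|\bar\omega_v)=\chi$ for every $g$. Monotonicity, (\ref{donald}) and (\ref{coh}) give
\begin{equation}
S\big(\omega_v|_{\cA_R}\|\omega_{\lambda v}|_{\cA_R}\big)\leq S(\bar\omega_v\|\omega_{\lambda v})=\frac{\kappa a}{|G|}\sum_g|gv-\lambda v|^2-\chi(x).
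\end{equation}
The right side tends to $x-\chi(x)$. Hence $\Ssc=\zeta(x)$.

\head{Convexity.}
Take three copies of the $N$ fields, with vectors $v_1,v_2,v_3$ along $v$ corresponding to $x_1,x_2,x_3$. Consider the state
\begin{equation}
\psi=\frac1{|G|}\sum_g\omega_{gv_1}\otimes\omega_{gv_2}\otimes\omega_{gv_3}.
\end{equation}
For any subset $J$ of the copies, an orthogonal rotation among the copies in $J$ moves the whole expectation value into one of them. The rotation is the same for every $g$ and preserves the conformal vacuum. By (\ref{zeta}), the marginal $\psi_J$ therefore has relative entropy $\zeta(\sum_{i\in J}x_i)$ with respect to that vacuum.

For a product reference state, two applications of (\ref{chain}) give
\begin{equation}
S(\psi_{XY}\|\sigma_X\otimes\sigma_Y)=S(\psi_X\|\sigma_X)+S(\psi_Y\|\sigma_Y)+I(X:Y),
\end{equation}
where $I(X:Y)=S(\psi_{XY}\|\psi_X\otimes\psi_Y)$. All terms are finite here. The inequality $I(1:23)\geq I(1:2)$ becomes
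\begin{equation}
\zeta(x_1+x_2+x_3)+\zeta(x_2)\geq\zeta(x_1+x_2)+\zeta(x_2+x_3).
\end{equation}
Setting $x_1=x_3$ shows that $\zeta$ is midpoint convex. Since $0\leq\zeta(x)\leq x$, it is convex and continuous. So $\chi$ is concave, and a non-negative concave function on the half-line is non-decreasing. The classical counterpart is the concavity of the information of a Gaussian channel in its signal-to-noise ratio \cite{GSV}.

\head{The infrared limit.}
Smear the $N$ fields with one real test function of unit integral, supported in the diamond. The resulting operators $Y=(Y_1,\dots,Y_N)$ commute. In the state $\omega_w$ they are Gaussian with mean $w$ and a fixed covariance proportional to the identity. Let $T$ project on the event that $Y$ is strictly closer to $v$ than to any other point of the orbit. The Gaussian tail bound shows that $\ep=1-\omega_v(T)$ decays exponentially in $x$. The $|G|$ images of this event are disjoint and equally likely in $\bar\omega_v$, so $\bar\omega_v(T)\leq1/|G|$. Then (\ref{test}) gives $\chi\geq(1-\ep)\log|G|-h(\ep)$, which completes the proof of (\ref{props}).

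\section{The $SO(2)$ asymmetry is logarithmic}\label{AppB}

Let $g_\vartheta$ be the rotation by $\vartheta\in[-\pi,\pi]$, and take $x\geq1$. By (\ref{coh}), $S(\omega_v\|\omega_{g_\vartheta v})\leq x\vartheta^2$. Let $\omega'$ be the average of $\omega_{g_\vartheta v}$ over $|\vartheta|\leq x^{-1/2}$. Convexity and lower semicontinuity give $S(\omega_v\|\omega')\leq1$. Since $\bar\omega_v\geq\omega'/(\pi\sqrt x)$, (\ref{dom}) gives
\begin{equation}
\chi\leq\tfrac12\log x+1+\log\pi .
\end{equation}

For the lower bound, measure the smeared fields $Y$ of appendix \ref{AppA}, rescaled to unit covariance. Their mean $z$ in $\omega_v$ satisfies $|z|^2=cx$ with $c>0$. Let $P$ and $\bar P$ be their distributions in $\omega_v$ and $\bar\omega_v$. Monotonicity and the Gibbs variational inequality give
\begin{equation}
\chi\geq S(P\|\bar P)\geq\langle H\rangle_P-\log\langle e^H\rangle_{\bar P}.
\end{equation}
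Choose $H=-|Y-z|^2/2$. Then $\langle H\rangle_P=-1$. Using $|\sin(\vartheta/2)|\geq|\vartheta|/\pi$, we find
\begin{equation}
\langle e^H\rangle_{\bar P}=\frac12\int_{-\pi}^{\pi}\frac{d\vartheta}{2\pi}\,e^{-cx\sin^2(\vartheta/2)}\leq\frac14\sqrt{\frac{\pi}{cx}} .
\end{equation}
Hence $\chi\geq\frac12\log x-O(1)$, which proves (\ref{logchi}).

\end{document}
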